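# A convexity proof of the Cabada–Saavedra theorem on (k, n−k) problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabada and Saavedra determined, in terms of three eigenvalues, the constants that can be added to a disconjugate operator while preserving the sign of its $(k,n-k)$ Green's function. We give a short proof. After a change of variables, the eigenfunctions of the two neighbouring problems become convex functions, one decreasing and one increasing. The maximum principle then follows by comparison with a single positive combination of them. Apart from elementary analysis, we use only the Krein–Rutman theorem.

## 1. The theorem

Let $I=[a,b]$, $n\ge2$, and
$$Lu=u^{(n)}+a_1u^{(n-1)}+\dots+a_nu,$$
with real coefficients $a_i\in C(I)$. Zeros are always counted with multiplicity. Throughout, $L$ is **disconjugate**: no nontrivial solution of $Lu=0$ has $n$ zeros in $I$.

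For $0\le j\le n$ put $L_j=(-1)^{n-j}L$ and
$$X_j=\{u\in C^n(I): u \text{ has at least } j \text{ zeros at } a \text{ and at least } n-j \text{ zeros at } b\}.$$
For $0<j<n$, let $\nu_j$ be the least positive eigenvalue of $L_j$ on $X_j$; its existence is proved below. The spaces $X_0$ and $X_n$ impose initial conditions, so they carry no eigenvalues, and we set $\nu_0=\nu_n=\infty$.

An operator $T$ is *inverse positive* on $X_k$ if $u\in X_k$ and $Tu\ge0$ imply $u\ge0$. It is *inverse negative* if $-T$ is inverse positive. These properties say that the Green's function exists and is nonnegative, respectively nonpositive.

**Theorem.** *Let $1\le k\le n-1$ and $\mu\in\mathbb R$. Then $T=L_k+\mu$ is inverse positive on $X_k$ if and only if*
$$-\nu_k<\mu\le\min\{\nu_{k-1},\nu_{k+1}\}.$$

This is the main theorem of Cabada and Saavedra [1, Theorem 3.1 of the arXiv version], with both parities stated at once. In their notation, take $L=T_n[\bar M]$, $\sigma=(-1)^{n-k}$ and $\mu=\sigma(M-\bar M)$. Then
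$$T=\sigma T_n[M],\qquad \lambda_1=\sigma\nu_k,\qquad \lambda_2=-\sigma\min\{\nu_{k-1},\nu_{k+1}\}.$$
Thus, for $n-k$ even, $T_n[M]$ is inverse positive exactly when $M\in(\bar M-\lambda_1,\bar M-\lambda_2]$. For $n-k$ odd, it is inverse negative exactly when $M\in[\bar M-\lambda_2,\bar M-\lambda_1)$.

### Previous work

The case $\mu=0$ is classical; see Pólya [11] and Coppel [4, Chapter 3]. Sign results beyond disconjugacy were obtained by Peterson and by Ridenhour (see [13]), and by Elias [5]. Ulm [14] computed positivity intervals for $d^4/dt^4$.

The proof in [1] uses Pólya's factorization, two-sided estimates for Green's functions, the adjoint problem, a recursion for the entries of the Green matrix, and structure theorems for the parameter set from [3]. It follows the Green's function as $M$ varies, first along the four sides of $I\times I$ and then in the interior. The paper [2] extends the result to other boundary conditions.

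Labovskiy [9, 10] obtained the corresponding characterization for $L=d^n/dt^n$, allowing a positive nonlocal operator in the term containing $\mu$. As stated, his results do not cover a general disconjugate $L$. My account of [9, 10] rests on their abstracts; I have not compared their proofs with the one below.

### What is new

The contribution is the proof, chiefly the direct comparison argument in Step 2 of Section 4. The proof uses no Green's kernel, adjoint, factorization or continuation in the parameter. Neither the parity of $n-k$ nor the closed endpoint of the interval needs separate treatment. Continuous coefficients suffice, whereas [1] assumes $a_i\in C^{n-i}(I)$.

The ingredients have the following sources.

- Section 2 is classical. It is proved here to keep the paper self-contained.
- Lemma 2 is an instance of generalized convexity [7]. Elias [6] proves a related monotonicity property of quotients.
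- The idea of working with the $n-2$ boundary conditions common to the three problems appears in Labovskiy [9].
- Maximizing the quotient by a barrier is a standard device for second-order equations [12].

We quote one result [8].

**Krein–Rutman theorem.** *If a compact linear operator $K$ on $C(I)$ preserves nonnegativity and has spectral radius $r(K)>0$, then $r(K)$ is an eigenvalue with a nonnegative eigenfunction.*

## 2. Classical preliminaries

A function *vanishes at* $t_1,\dots,t_m$ if each of these points is a zero at least as many times as it is listed. Quotients are extended by continuity across removable singularities. By disconjugacy and linear algebra, $Lu=f$ has exactly one solution vanishing at $n$ prescribed points of $I$.

**Lemma 1 (Pólya's sign rule).** *Let $u\in C^n(I)$ vanish at $t_1,\dots,t_n\in I$, and put $P(t)=\prod_i(t-t_i)$.*

*(a) If $Lu\ge0$, then $u/P\ge0$ on $I$.*

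*(b) If $Lu>0$ on $(a,b)$ and the $t_i$ are not all equal, then $u/P>0$ on $I$.*

*Proof.* Suppose first that $Lu>0$ on $(a,b)$. For $\mathbf s=(s_0,\dots,s_n)\in I^{n+1}$, let $v\in u+\ker L$ vanish at $s_1,\dots,s_n$, and let $F(\mathbf s)$ be the divided difference $v[s_0,\dots,s_n]$. Divided differences are continuous in their nodes, so $F$ is continuous by Cramer's rule. We have
$$F(t,t_1,\dots,t_n)=(u/P)(t),\qquad F(t,\dots,t)=Lu(t)/n!.\tag{1}$$
Moreover, $F(\mathbf s)=0$ exactly when some $v\in u+\ker L$ vanishes at all of $s_0,\dots,s_n$.

Suppose this happens with $s_0\le\dots\le s_n$ and $s_0<s_n$. Choose $0\ne w\in\ker L$ vanishing at $s_1,\dots,s_{n-1}$. It has no further zeros, so $v/w$ is differentiable on $I$ and vanishes at $s_0$ and $s_n$. By Rolle's theorem, $(v/w)'(\tau)=0$ for some $\tau\in(s_0,s_n)$. Then $v-(v/w)(\tau)\,w$ vanishes at $s_1,\dots,s_{n-1},\tau,\tau$.

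Thus the smallest and largest nodes can be replaced by two nodes strictly between them. Finitely many repetitions give a zero of $F$ with all nodes in $(s_0,s_n)$, hence in some compact interval $J\subset(a,b)$. Among the zeros of $F$ in $J^{n+1}$, choose one whose set of nodes has least diameter. The same reduction shows that this diameter is $0$, contradicting (1).

So $F$ has no zero on the cube $I^{n+1}$ with the corners $(a,\dots,a)$ and $(b,\dots,b)$ removed. This set is connected, so $F>0$ on it by (1), and $F\ge0$ on the whole cube. This proves (b), and it proves (a) when $Lu>0$. For (a) in general, add to $u$ the solution of $Lv=\varepsilon$ vanishing at $t_1,\dots,t_n$, and let $\varepsilon\downarrow0$. ∎

**The eigenvalues.** Let $K_j$ be the inverse of $L_j:X_j\to C(I)$. It is bounded into $C^n(I)$, hence compact on $C(I)$. By Lemma 1(a), it preserves nonnegativity. With $p_j(t)=(t-a)^j(b-t)^{n-j}$, Lemma 1(b) gives, for $0<j<n$,
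$$f>0\text{ on }(a,b)\quad\Longrightarrow\quad K_jf\ge\varepsilon p_j\ \text{ for some }\varepsilon>0.\tag{2}$$
Taking $f=p_j$ and iterating shows that $r(K_j)>0$.

The eigenvalues of $L_j$ on $X_j$ are the reciprocals of those of $K_j$. By Krein–Rutman, $\nu_j$ therefore exists and equals $1/r(K_j)$, and there is a function $\varphi_j$ with
$$0\ne\varphi_j\in X_j,\qquad\varphi_j\ge0,\qquad L_j\varphi_j=\nu_j\varphi_j\qquad(0<j<n).$$

For $j\in\{0,n\}$, uniqueness for initial value problems shows that $K_j$ has no real or complex eigenvalue, so $r(K_j)=0$. Hence, for every $j$,
$$(L_j-\lambda)^{-1}=\sum_{i\ge0}\lambda^iK_j^{\,i+1}\quad\text{preserves nonnegativity if }0\le\lambda<\nu_j.\tag{3}$$

## 3. A change of variables

Fix $k$ with $1\le k\le n-1$. Let $Z$ be the space of functions in $C^n(I)$ with at least $k-1$ zeros at $a$ and at least $n-k-1$ zeros at $b$. It contains $X_{k-1}$, $X_k$ and $X_{k+1}$.

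Choose two nontrivial solutions of $Ly=0$:

- $y_0$, with $k-1$ zeros at $a$ and $n-k$ zeros at $b$;
- $y_1$, with $k$ zeros at $a$ and $n-k-1$ zeros at $b$.

By disconjugacy they have no further zeros, so we may take both positive on $(a,b)$. Their sum $y=y_0+y_1$ has exactly $k-1$ zeros at $a$ and exactly $n-k-1$ at $b$. Hence $z/y$ is continuous on $I$ for every $z\in Z$.

The function $x=y_1/y$ satisfies $x(a)=0$ and $x(b)=1$. If $x'(\tau)=0$ for some $\tau\in(a,b)$, the nontrivial solution $y_1-x(\tau)y$ would have $n$ zeros. So $x'>0$ on $(a,b)$, and we can use $x$ as a coordinate. For $z\in Z$, define $\hat z$ by
$$\hat z(x(t))=z(t)/y(t).$$
The function $\hat z$ is continuous on $[0,1]$ and differentiable on $(0,1)$. We have $\hat z(0)=0$ if $z$ has at least $k$ zeros at $a$, and $\hat z(1)=0$ if $z$ has at least $n-k$ zeros at $b$.

**Lemma 2.** *Let $\mu\ge0$ and $T=L_k+\mu$. Suppose that $z\in Z$, $z\ge0$ and $Tz\le0$.*

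*(a) The function $\hat z$ is convex.*

*(b) Suppose also that $z$ vanishes identically on no subinterval. Then $\hat z'>0$ on $(0,1)$ if $\hat z(0)=0$, and $\hat z'<0$ on $(0,1)$ if $\hat z(1)=0$.*

*Proof.* (a) Let $a<s_1<s_2<b$, and let $\alpha+\beta x$ be the affine function that agrees with $\hat z$ at $x(s_1)$ and $x(s_2)$. Then $v=z-\alpha y-\beta y_1$ lies in $Z$ and vanishes at $s_1$ and $s_2$. Also $L_kv=Tz-\mu z\le0$. Lemma 1(a), applied to $(-1)^{n-k-1}v$, gives
$$\frac{v(t)}{(t-a)^{k-1}(b-t)^{n-k-1}(t-s_1)(t-s_2)}\ge0.$$
So $v\le0$ on $[s_1,s_2]$. That is, $\hat z$ lies below its chord.

(b) If $\hat z(0)=0$ and $\hat z'(\xi)\le0$ for some $\xi\in(0,1)$, then $\hat z$ is nonincreasing on $[0,\xi]$ by convexity. Being nonnegative, it vanishes there, a contradiction. The other case is symmetric. ∎

## 4. Proof of the theorem

### Step 1. For $\mu\le0$, $T$ is inverse positive if and only if $\mu>-\nu_k$

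If $-\nu_k<\mu\le0$, apply (3). If $\mu\le-\nu_k$, then $u=-\varphi_k$ satisfies $Tu=-(\nu_k+\mu)\varphi_k\ge0$ but takes negative values.

### Step 2. If $0\le\mu\le\min\{\nu_{k-1},\nu_{k+1}\}$, then $T$ is inverse positive

Put $\varphi=\varphi_{k-1}$ and $\psi=\varphi_{k+1}$. If an index $j=k\pm1$ is $0$ or $n$, use $\varphi_j=(L_j-\mu)^{-1}1\in X_j$, given by (3).

In all cases, $\varphi$ and $\psi$ are nonnegative. They vanish on no subinterval, because of the differential equations they solve. Since $T=-(L_{k\pm1}-\mu)$, they satisfy $T\varphi\le0$ and $T\psi\le0$. Finally, $\hat\varphi(1)=\hat\psi(0)=0$. So Lemma 2(b) gives
$$\hat\varphi'<0<\hat\psi'\quad\text{on }(0,1).$$
In particular, $\hat\varphi>0$ on $[0,1)$ and $\hat\psi>0$ on $(0,1]$.

Let $u\in X_k$ satisfy $Tu\ge0$, and suppose that $u$ is not strictly positive on $(a,b)$. We show that $u\equiv0$.

Since $\hat u(0)=\hat u(1)=0$, the function $\hat u$ attains its minimum at some $\xi\in(0,1)$. There $\hat u(\xi)\le0$ and $\hat u'(\xi)=0$. The positive combination
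$$H=\hat\psi'(\xi)\,\varphi-\hat\varphi'(\xi)\,\psi$$
satisfies $TH\le0$, $\hat H>0$ on $[0,1]$, and $\hat H'(\xi)=0$. Put
$$m=\max_{[0,1]}\frac{\hat u}{\hat H}\ge0,\qquad z=mH-u.$$
Then $\min\hat z=0$ and $Tz\le0$, so $\hat z$ is convex by Lemma 2(a). As $\hat z'(\xi)=0$, its minimum is attained at $\xi$. Therefore
$$0=\hat z(\xi)=m\hat H(\xi)+\bigl(-\hat u(\xi)\bigr).$$
Both terms are nonnegative, so both vanish. From $m=0$ we get $u\le0$, and from $\hat u(\xi)=0$ we get $u\ge0$. Hence $u\equiv0$.

### Step 3. If $\mu>0$ and $T$ is inverse positive, then $\mu\le\min\{\nu_{k-1},\nu_{k+1}\}$

The reflection $t\mapsto a+b-t$ preserves disconjugacy and replaces each index $j$ by $n-j$. So it suffices to prove $\mu\le\nu_{k+1}$.

We first obtain a nonnegative solution of $Th=0$ by concentrating a load near $b$. Put $q=n-k-1$ and
$$Bv=\bigl(v(a),\dots,v^{(k-1)}(a),\,v(b),\dots,v^{(q)}(b)\bigr)\in\mathbb R^n,$$
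so that $X_k=\ker B$. Inverse positivity, applied to $\pm u$, makes $T$ injective on $X_k$. Hence $B$ maps the $n$-dimensional solution space of $Th=0$ isomorphically onto $\mathbb R^n$.

For small $\delta>0$, consider the $C^n$ function
$$e_\delta(t)=(-1)^q\,\delta^{\,q-n-1}\,(t-b+\delta)_+^{\,n+1},$$
where $s_+=\max\{s,0\}$. Direct differentiation gives, with $O(\delta)$ uniform in $t$,
$$Te_\delta=-(n+1)!\,\delta^{\,q-n-1}(t-b+\delta)_+\bigl(1+O(\delta)\bigr)\le0,$$
and
$$Be_\delta\longrightarrow\Bigl(0,\dots,0,\,(-1)^q\tfrac{(n+1)!}{(k+2)!}\Bigr)\quad\text{as }\delta\downarrow0.\tag{4}$$

Let $h_\delta$ solve $Th_\delta=0$ with $Bh_\delta=Be_\delta$. Inverse positivity, applied to $h_\delta-e_\delta\in X_k$, gives $h_\delta\ge0$ on $[a,b-\delta]$. By (4), $h_\delta$ converges to a nontrivial solution $h\ge0$ of $Th=0$, with at least $k$ zeros at $a$ and exactly $q$ at $b$. Lemma 2(b) shows that $h>0$ on $(a,b)$.

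We now compare $h$ with $\varphi_{k+1}$. We may assume $k+1<n$, since $\nu_n=\infty$. With $c=h^{(k)}(a)/y_1^{(k)}(a)\ge0$, we have $h-cy_1\in X_{k+1}$ and $L_{k+1}(h-cy_1)=\mu h$. Hence
$$h=\mu K_{k+1}h+cy_1\ge\mu K_{k+1}h.\tag{5}$$

Let $\theta$ be the largest number with $h\ge\theta\varphi_{k+1}$. It is positive by (2) and (5), because $\varphi_{k+1}/p_{k+1}$ is bounded. Applying (5) again gives
$$h\ge\mu\theta K_{k+1}\varphi_{k+1}=\frac{\mu}{\nu_{k+1}}\,\theta\,\varphi_{k+1}.$$
By maximality of $\theta$, we conclude that $\mu\le\nu_{k+1}$. This completes the proof. ∎

## 5. Two by-products

**Strict positivity.** For every $\mu$ in the interval of the theorem, $0\ne u\in X_k$ and $Tu\ge0$ imply $u>0$ on $(a,b)$. For $\mu\ge0$, this is what Step 2 proves. For $\mu<0$, we have $L_ku\ge-\mu u\ge0$, and Step 2 applies with parameter $0$.

**The opposite sign never occurs.** It is also proved in [1] that $L_k+\mu$ is never inverse negative on $X_k$. If it were, the construction in Step 3 would give a solution $h\le0$ whose boundary values are the limit in (4). But those values force $h>0$ just to the left of $b$.
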